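\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\BA}{\mathbb A}\newcommand{\BE}{\mathbb E}\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}\newcommand{\BH}{\mathbb H}\newcommand{\BI}{\mathbb I}
\newcommand{\BK}{\mathbb K}\newcommand{\BL}{\mathbb L}\newcommand{\BM}{\mathbb M}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BT}{\mathbb T}\newcommand{\BU}{\mathbb U}
\newcommand{\BV}{\mathbb V}
\newcommand{\CG}{\mathcal G}\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}\newcommand{\CO}{\mathcal O}
\newcommand{\sT}{\mathsf T}\newcommand{\sW}{\mathsf W}\newcommand{\sS}{\mathsf S}
\newcommand{\bx}{\mathbf x}\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}\newcommand{\RG}{R\Gamma_c}
\newcommand{\der}{\mathrm{der}}\newcommand{\scn}{\mathrm{sc}}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
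\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of deep level Deligne--Lusztig varieties]
{Twisted conjugation and cohomology of deep level Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ivanov and Nie which describes the
cohomology of deep level Deligne--Lusztig varieties of convex type, with
rational, integral or modular coefficients. We enlarge each stratum of the
variety by twisted conjugation until it is fibered in cosets of algebraic
groups. The vanishing outside the closed stratum then comes from one identity
in $\mathrm{SL}_2$, and the enlarged closed stratum yields the
Chen--Stasinski variety. For the Heisenberg part, concentration in one degree
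is proved in the way one computes the absolute value of a Gauss sum.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{IN} Ivanov and Nie expressed the cohomology of the deep level
Deligne--Lusztig varieties attached to convex Weyl group elements through that
of classical Deligne--Lusztig varieties, following a program of
Boyarchenko--Weinstein \cite{BW}. In this article we reprove their main
theorem, using only standard facts on root subgroups and \'etale cohomology.

Let $k$ be a non-archimedean local field, $\BF_q$ its residue field, $p$ the
residue characteristic, and $F$ the Frobenius of the completed maximal
unramified extension $\breve k$. Consider a reductive $k$-group $G$ with center
$Z$, an elliptic maximal $k$-torus $T$ split by $\breve k$, and opposite Borel
subgroups $TU$, $T\ov U$ over $\breve k$. An $F$-fixed point $\bx$ of the
apartment of $T$ gives a parahoric model $\CG_\bx$ with Moy--Prasad quotients
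$\BG_r$, $r\ge0$. The deep level Deligne--Lusztig variety
(cf.\ \cite{Lus,CI})
\[
X_r=\{g\in\BG_r: g^{-1}F(g)\in\ov\BU_r\cap F\BU_r\}
\]
has a left action of $\BG_r^F$ and a right action of $\BT_r^F$.

Let $\Lambda$ be an algebraic extension of $\BQ_\ell$ with $\ell\ne p$, its
ring of integers, or its residue field. Let $\phi\colon T(k)\to\Lambda^\times$
be a character of depth $\le r$ with a Howe factorization
$(G^i,r_i,\phi_i)_{-1\le i\le d}$ as in \S\ref{sec:Howe}, and write
$C[\phi]=C\otimes^L_{\Lambda\BT_r^F}\phi$. The factorization determines a
Yu-type subgroup $\CK_\phi(\CO_k)\subseteq\CG_\bx(\CO_k)$ and a second variety
$Z_{\phi,U,r}\subseteq\BG_r$, due to Chen--Stasinski \cite{CS} and Nie
\cite{Nie}. The latter has a Heisenberg part $\bar Z^{\BH}$ and a Levi part
$\bar Z^{\BL}$. These objects and the groups $\BI,\BK,\BE,\BV$ below are
defined in \S\ref{sec:setup}.

\begin{theorem}[{\cite[Theorem 1.1]{IN}}]\label{thm:main}
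Assume that $U$ and $FU$ are in convex relative position
(see \S\ref{sec:convex}). Put $m=\dim\BI-\dim(\BV\cap\BK)\ge0$ and
$e=\dim\BE-m$. The following hold in
$D^b(Z(k)\CG_\bx(\CO_k)\text{-}\mathrm{mod})$.
\begin{itemize}
\item[(1)] $\RG(X_r,\Lambda)[\phi]\cong\RG(Z_{\phi,U,r},\Lambda)[\phi][2m]$.
\item[(2)] If the Levi subgroup $G^0$ is standard for $U$, then
\[
\RG(X_r,\Lambda)[\phi]\cong
\ind_{Z(k)\CK_\phi(\CO_k)}^{Z(k)\CG_\bx(\CO_k)}
\bigl(\kappa\otimes_\Lambda\RG(\bar Z^{\BL},\Lambda)[\phi_{-1}]\bigr)
[-n_\phi-2e].
\]
Here $\kappa$ is the $\phi$-weight part of the cohomology of $\bar Z^{\BH}$.
It is $\Lambda$-free and lives in the single degree $n_\phi$ given in
Theorem \ref{thm:kappa}. The second factor is the $\phi_{-1}$-part of the
cohomology of a classical Deligne--Lusztig variety for the reductive quotient
of $G^0$ at $\bx$.
\end{itemize}
\end{theorem}

\begin{remark}
Our $\kappa$ is $(-1)^{n_\phi}\kappa_\phi$ in the notation of \cite{IN}. We
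make explicit two points which are implicit there. One is the even shift $2e$,
which depends on $r$ and comes from affine space bundles. The other is the
condition \eqref{eq:trivial} on the Howe factorization, without which
$\RG(Z_{\phi,U,r},\Lambda)[\phi]$ is zero.
\end{remark}

Let us discuss the earlier proofs. The main step in (1) is that only a closed
stratum $X_r^\flat\subseteq X_r$ contributes. In \cite[\S5]{IN} this is shown
by putting coordinates on the fibers over the classical Deligne--Lusztig
variety, computing a rank one local system in these coordinates, and inducting
on the Levi sequence. A separate argument \cite[Proposition 6.3]{IN} compares
$X_r^\flat$ with $Z_{\phi,U,r}$. Takaya \cite{Tak} adapts the method to
parabolic subgroups and generic characters. The shortest treatment we know is
that of Liu--Nie--Yu \cite[\S4]{LNY}, which has $\ov\BQ_\ell$-coefficients and
also covers characters without a Howe factorization. They use smaller fibers,
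but still determine coordinates and the local system on them, by means of
\cite[Proposition 3.6 and the proof of Proposition 5.6]{IN}, and they quote
\cite[Proposition 6.3]{IN}. In \cite{IN}, part (2) rests on
\cite[\S6]{Nie}, which reduces to the cohomology of explicit Artin--Schreier
sheaves from \cite{BW}. See \cite{Tak} for a related computation.

Our proof needs neither coordinates on these fibers nor formulas for local
systems. It has three steps.
\begin{itemize}
\item[(i)] Lemma \ref{lm:slide} enlarges the set in which $g^{-1}F(g)$ is
required to lie, at the cost of an even shift. By convexity it applies to all
strata of $X_r$ alike (Proposition \ref{prop:enlarge}). For $X_r^\flat$ it
produces $Z_{\phi,U,r}$.
\item[(ii)] Each of the other strata, once enlarged, is fibered in cosets of
algebraic groups. To get vanishing it is then enough to find one curve in each
such group, and this is done in $\mathrm{SL}_2$ (Lemma \ref{lm:rankone}).
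\item[(iii)] The same vanishing argument computes the tensor product of the
$\phi$- and $\phi^{-1}$-parts for a Heisenberg variety. The result lies in one
degree, hence so does each factor (Theorem \ref{thm:kappa}).
\end{itemize}

Several ideas are borrowed. Step (i) is a variant of Steinberg's cross-section
argument \cite{St,NTY}, and it treats the roots in the order used in
\cite[\S3.3]{IN}. The fibrations in (ii) use subgroups of the kind employed in
\cite[\S4.1]{LNY}. The vanishing criterion and the norm map in its application
go back to \cite[\S6]{DL} and \cite{Lus}. Step (iii) imitates the classical
evaluation of $g\bar g$ for a quadratic Gauss sum $g$; for Euler
characteristics, a K\"unneth argument appears in \cite{Nie}. The product
decomposition in \S\ref{sec:product} follows \cite[\S7]{Nie}.

\section{Notation and setup}\label{sec:setup}

\subsection{General notation}
We fix $r$ and write $\BG=\BG_r$, with Moy--Prasad filtration $\BG^s$.
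Varieties over $\ov\BF_q$ are taken up to perfection. For a $\breve k$-subgroup
$M\subseteq G$, we denote by $\BM$ the corresponding subgroup of $\BG$, and put
$\BM^s=\BM\cap\BG^s$. Teichm\"uller lifts $c\mapsto[c]$ give
$\BT=\BT_0\times\BT^{0+}$ with $\BT_0$ a torus. We fix a uniformizer $\varpi$
of $k$ and write
\[
\BV=\ov\BU\cap F\BU,\qquad \CL(g)=g^{-1}F(g),\qquad [a,b]=a^{-1}b^{-1}ab.
\]
Let $\Phi=\Phi^+\sqcup\Phi^-$ be the roots of $T$, with $\Phi^+$ those of $U$.
Frobenius permutes them by $F(U_\alpha)=U_{F\alpha}$. Fix $N\ge1$ such that
$T$ splits over the unramified extension of degree $N$. As $T$ is elliptic,
each $F$-orbit in $\Phi$ has sum zero, and so contains roots of both signs.

\subsection{Groups}
For $s,t\ge0$ and $\beta\ne-\alpha$ we have the commutator relations
\begin{equation}\label{eq:comm}
[\BU_\alpha^s,\BU_\beta^t]\subseteq
\prod_{a,b\ge1}\BU_{a\alpha+b\beta}^{as+bt},\qquad
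[\BU_\alpha^s,\BT^t]\subseteq\BU_\alpha^{s+t}.
\end{equation}
Parametrize $U_{\pm\alpha}$ by maps $u_{\pm\alpha}$ coming from a homomorphism
$\mathrm{SL}_2\to G$. The depths of $u_\alpha(z)$ and $u_{-\alpha}(z')$ add up
to the valuation of $zz'$. If this is positive, then
\begin{equation}\label{eq:SL2}
[u_{-\alpha}(z'),u_\alpha(z)]=
u_{-\alpha}\Bigl(\frac{zz'^2}{1-zz'}\Bigr)\,\alpha^\vee(1-zz')\,
u_\alpha\Bigl(\frac{-z^2z'}{1-zz'}\Bigr).
\end{equation}

We also use \emph{unique factorization} \cite[6.4.9, 6.4.48]{BT}. Let $f\ge0$
be a concave function on $\Phi$, with values $s+$ allowed. Let $M$ be generated
by the $\BU_\alpha^{f(\alpha)}$ and a subgroup $\BT'\subseteq\BT$, and let
$TU'$, $T\ov U{}'$ be any opposite Borel subgroups. Then $M\cap\BU'$ is the
product, bijectively and in any order, of the $\BU_\alpha^{f(\alpha)}$ with
$U_\alpha\subseteq U'$. If $f>0$ and $\BT'$ contains $\alpha^\vee(1+z)$ for all
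$\alpha$ and all $z$ of valuation $\ge f(\alpha)+f(-\alpha)$, then
$M=(M\cap\ov\BU{}')\BT'(M\cap\BU')$, again bijectively.

\subsection{Howe factorization}\label{sec:Howe}
We recall what we need from \cite[\S3.6]{Kal}. There are twisted Levi subgroups
$T\subseteq L=G^0\subsetneq\dots\subsetneq G^d=G$ and integers
$0=r_{-1}<r_0<\dots<r_{d-1}\le r_d\le r$. The character
$\chi=\prod_{i\ge0}\phi_i|_{L(k)}$ has depth $\le r$ and is trivial on the
image of $L_\scn(k)$. We have $\phi=\phi_{-1}\cdot\chi|_{T(k)}$, with
$\phi_{-1}$ of depth zero.

Put $r(\alpha)=r_{i-1}$, where $i\ge0$ is minimal with $U_\alpha\subseteq G^i$.
Then $r(F\alpha)=r(-\alpha)=r(\alpha)$ and
\begin{equation}\label{eq:ultra}
r(a\alpha+b\beta)\le\max\{r(\alpha),r(\beta)\}.
\end{equation}
So any non-negative non-decreasing function of $r(\alpha)$ is concave. Let
$\BT_\phi$ be the product of the connected groups $\BT_{(i)}^{r_{i-1}+}$ for
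$0\le i\le d$, where $T_{(i)}=T\cap G^i_\der$. The groups of
\cite[\S4.2, \S6]{IN} are
\begin{gather*}
\BK=\langle\BT,\BU_\alpha^{r(\alpha)/2}\rangle,\qquad
\BK^+=\langle\BT^{0+},\BU_\alpha^{r(\alpha)/2+}\rangle,\qquad
\BE=\langle\BT_\phi,\BU_\alpha^{r(\alpha)/2+}\rangle,\\
\BH=\BK\cap\BG^{0+},\qquad \BI=(\BK\cap\BU)\,\BT_\phi\,(\BK^+\cap\ov\BU),
\end{gather*}
where $\alpha$ runs through $\Phi$. They are connected, and all except possibly
$\BI$ are $F$-stable. The group $\CK_\phi(\CO_k)$ is the preimage of $\BK^F$.
Unique factorization gives $\BE\cap\BT=\BT_\phi$, $\BI=(\BK\cap\BU)\BE$, and
\begin{equation}\label{eq:unip}
\BK^+\cap\BU'\subseteq\BE\quad\text{for every Borel subgroup $TU'$.}
\end{equation}

\begin{lemma}\label{lm:normal}
We have $[\BK,\BK^+]\subseteq\BE$ and $[\BH,\BH]\subseteq\BK^+$.
\end{lemma}
\begin{proof}
It suffices to check generators, treating $\BT$ as a root subgroup with
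$r(0)=0$. Let $s\ge r(\alpha)/2$ and $t>r(\beta)/2$. Then
$s+t>\max\{r(\alpha),r(\beta)\}/2$, so by \eqref{eq:ultra} the root factors in
\eqref{eq:comm} and \eqref{eq:SL2} lie in $\BE$. If $\beta=-\alpha$, then
$s+t>r(\alpha)$, so the torus factor lies in $\BT_\phi$. For the second claim
it remains to take $s=r(\alpha)/2>0$ and $t=r(\beta)/2>0$. The root factors
again lie in $\BE$, and the torus factor lies in $\BT^{0+}$.
\end{proof}

Thus $\BE$ is normal in $\BK$. We write $\bar\BK,\bar\BH,\bar\BL$ for the
images of $\BK,\BH,\BL$ modulo $\BE$. The projection
\[
\tau\colon\BK^+\longrightarrow\sT:=\BK^+/\BE=\BT^{0+}/\BT_\phi
\]
has central image in $\bar\BK$. We put $Z_{\phi,U,r}=\CL^{-1}(F\BI)$, and
denote by $\bar Z^{\BK},\bar Z^{\BH},\bar Z^{\BL}$ the images in $\bar\BK$ of
its intersections with $\BK,\BH,\BL$.

As in \cite[proof of Lemma 6.2]{IN}, it is part of the setup that
\begin{equation}\label{eq:trivial}
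\phi\text{ is trivial on }\BT_\phi^F,
\end{equation}
so that $\phi$ gives a character of $\sT^F$. This is automatic if
$p\nmid|\pi_1(G_\der)|$, cf.\ \cite[\S3.2]{Nie}. If it failed, then
$\RG(Z_{\phi,U,r},\Lambda)[\phi]$ would be zero by Lemma \ref{lm:vanish}, as
$\BT_\phi$ acts on $Z_{\phi,U,r}$.

For $r(\alpha)>0$ and $c\in\BA^1$ put
\[
h_\alpha(c)=\tau\bigl(\alpha^\vee(1+[c]\varpi^{r(\alpha)})\bigr),\qquad
\nu_\alpha(c)=\prod_{j=0}^{N-1}
F^j\bigl(\alpha^\vee(1+[c]\varpi^{r(\alpha)})\bigr)\in\BT^{r(\alpha)}.
\]
The map $h_\alpha$ is a homomorphism, so telescoping gives
\begin{equation}\label{eq:norm}
\tau\bigl(\CL(\nu_\alpha(c))\bigr)=h_\alpha(c^{q^N}-c).
\end{equation}
By the construction of the $G^i$ in \cite[\S3.6]{Kal}, $r(\alpha)$ is the depth
of $\phi\circ\mathrm{Nm}\circ\alpha^\vee$. Hence
\begin{equation}\label{eq:generic}
\phi(\nu_\alpha(c_\alpha))\ne1\quad\text{for some }c_\alpha\in\BF_{q^N}.
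\end{equation}
This is the only form of genericity that we use.

\subsection{Preparations on cohomology}\label{sec:coh}
We omit $\Lambda$ from the notation. If the $p$-group $(\BT^{0+})^F$ acts on
$Y$, let $\RG(Y)_\phi$ be the direct summand of $\RG(Y)$ on which it acts by
$\phi$. When $\BG^F$ (or $\BK^F$) acts on the left and $\BT^F$ on the right,
the two actions will agree on $Z(k)\cap\CG_\bx(\CO_k)$. We work in the derived
category of bimodules with this property. On it the functor $[\phi]$ takes
values in complexes on which $Z(k)$ acts as well, through $\phi$, and it sends
$\RG(Y)_\phi$ to $\RG(Y)[\phi]$. So it suffices to compare the summands
$\RG(-)_\phi$ equivariantly.

Let $Y\to Y'$ be an equivariant torsor under a group $P$. If $P$ is connected
unipotent, then $\RG(Y)\cong\RG(Y')[-2\dim P]$. If $P$ is a finite $p$-group,
then $\RG(Y')=\RG(Y)^P$. We use these facts without further comment.

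\begin{lemma}\label{lm:vanish}
Let $(\BT^{0+})^F$ act on $Y$, and let $f\colon Y\to Y'$ be invariant under a
subgroup $\Gamma$. Suppose that on each fiber some $t\in\Gamma$ with
$\phi(t)\ne1$ acts as an element of a connected algebraic group acting on that
fiber. Then $\RG(Y)_\phi=0$.
\end{lemma}
\begin{proof}
A connected group acts trivially on cohomology with compact support
\cite[6.4, 6.5]{DL}. Also $\phi(t)-1\in\Lambda^\times$, since $\phi(t)\neq1$
has $p$-power order. So all stalks of the $\phi|_\Gamma$-summand of
$Rf_!\Lambda$ vanish.
\end{proof}

\section{Convex elements}\label{sec:convex}

\subsection{Two filtrations}
For $n\ge1$ consider the sets
\begin{gather*}
\{\alpha\in\Phi^+: F^j\alpha\in\Phi^-\text{ for some }1\le j\le n\},\\
\{\alpha\in\Phi^-: F^{-j}\alpha\in\Phi^+\text{ for some }1\le j\le n\}.
\end{gather*}
The relative position of $U$ and $FU$ is \emph{convex} if all these sets are
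closed under sums which are roots. This restates \cite[Definition 3.1]{IN}, and
we assume it from now on. The two sets then define subgroups
$\BU(n)\subseteq\BU$ and $\ov\BU(n)\subseteq\ov\BU$, with equality for $n=N$.
Comparing roots, we find $F\BU(1)=\BV=\ov\BU(1)$ and
\begin{equation}\label{eq:filtr}
F\BU(n+1)=(\BU(n)\cap F\BU)\cdot\BV,\qquad
\ov\BU(n+1)=\BV\cdot F(\ov\BU(n)\cap F^{-1}\ov\BU).
\end{equation}
By unique factorization, these identities persist when each group is
intersected with an $F$-stable group defined by a concave function.

\subsection{Twisted conjugation}
For a locally closed $\Sigma\subseteq\BG$ normalized by $\BT$, put
$X(\Sigma)=\CL^{-1}(\Sigma)$. It has the same dimension as $\Sigma$. Write
$\Sigma\sim\Sigma'$ if there is a $\BG^F\times\BT^F$-equivariant isomorphism
\[
\RG(X(\Sigma))_\phi[2\dim\Sigma]\cong\RG(X(\Sigma'))_\phi[2\dim\Sigma'].
\]
Under $\CL$, right multiplication by $u$ becomes the \emph{twisted conjugation}
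$y\mapsto u^{-1}yF(u)$.

\begin{lemma}\label{lm:slide}
Let $J\subseteq J'$ and $P$ be closed subgroups of $\BG$ normalized by $\BT$,
with $P$ contained in $\BU$ or in $\ov\BU$. Assume one of the following:
\[
\text{\rm(a)}\ \ J'=P\cdot J\text{ and }FP\subseteq J;\qquad
\text{\rm(b)}\ \ J'=J\cdot FP\text{ and }P\subseteq J.
\]
If $\Sigma$ is stable under twisted conjugation by $P$, then
$\Sigma\cap J\sim\Sigma\cap J'$.
\end{lemma}
\begin{proof}
Let $\BT^F$ act on $P$ by conjugation. Then the map
\[
X(\Sigma\cap J)\times P\longrightarrow X(\Sigma\cap J'),\qquad(g,u)\longmapsto gu,
\]
is equivariant. Its fiber over $g'$ consists of the $u\in P$ with
$uyF(u)^{-1}\in J$, where $y=\CL(g')$. This condition reads $Ju=Jy^{-1}$ in
case (a), and $JF(u)=Jy$ in case (b). So our map is a base change of the
surjective orbit map $P\to J\backslash J'$ given by $u\mapsto Ju$,
resp.\ $u\mapsto JF(u)$. It is therefore a torsor under $P_0=P\cap J$,
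resp.\ $P_0=P\cap F^{-1}J$. Both $P$ and $P_0$ are connected, because a regular
cocharacter of $\BT_0$ contracts them to $1$. Now compare the cohomology of
$X(\Sigma\cap J)\times P$ with that of its quotients by $P$ and by $P_0$.
\end{proof}

\begin{corollary}\label{cor:section}
For $M\in\{\BK,\BH\}$ we have $(M\cap\BV)\BE\sim(M\cap F\BU)\BE=M\cap F\BI$.
\end{corollary}
\begin{proof}
Put $J_n=(M\cap F\BU(n))\BE$. By \eqref{eq:filtr}, case (a) applies to
$J=J_n$, $\Sigma=J'=J_{n+1}$ and $P=M\cap\BU(n)\cap F\BU$. Hence
$J_1\sim J_N$.
\end{proof}

\section{Howe strata}

For $0\le i\le d$ let $V_i\subseteq\BV$ be generated by $\BV\cap\BK$ and those
$\BU_\alpha\subseteq\BV$ with $r(\alpha)\le r_{i-1}$. Then
$\BV\cap\BK=V_0\subseteq\dots\subseteq V_d=\BV$. Put $S_0=V_0$, and
$S_i=V_i\sm V_{i-1}$ for $i\ge1$. The $X(S_i)$ stratify $X_r=X(\BV)$, and
$X_r^\flat=X(S_0)$ is closed.

\begin{theorem}[{cf.\ \cite[Theorem 4.2]{IN}}]\label{thm:vanish}
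For $1\le i\le d$ we have $\RG(X(S_i))_\phi=0$. Hence restriction gives
$\RG(X_r)_\phi\cong\RG(X_r^\flat)_\phi$.
\end{theorem}

We prove this in \S\ref{sec:proofvanish}, after two preparations.

\subsection{Enlarging the strata}
For $0\le i\le d$ consider the $F$-stable groups
\[
A_i=\BK^+\cap\BG^{r_{i-1}/2+},\qquad E_i=\BE\cap\BT_\phi A_i.
\]
Note that $A_0=\BK^+$ and $E_0=\BE$. The group $A_i$ is normalized by $\BK$.
It is generated by $\BT^{r_{i-1}/2+}$ and the
$\BU_\beta^{\max\{r(\beta),r_{i-1}\}/2+}$. So by
\eqref{eq:comm}--\eqref{eq:ultra} it is also normalized by $\BU_\alpha$
whenever $r(\alpha)\le r_{i-1}$. Thus \emph{$\BT V_i$ normalizes $A_i$}.

As $\BV\cap\BE\subseteq V_0$, for $i\ge1$ we have
$S_iE_i=V_iE_i\sm V_{i-1}E_i$. The sets $V_jE_i$ are orbits of unipotent groups
on an affine variety, hence closed. So each $S_iE_i$ is locally closed.

\begin{proposition}\label{prop:enlarge}
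For $0\le i\le d$ we have $S_i\sim S_iE_i$.
\end{proposition}
\begin{proof}
Write $A=A_i$ and $\Sigma=S_iE_i$. By Lang's theorem,
$X(S_i\BT_\phi)/\BT_\phi=X(S_i)/\BT_\phi^F$. With \eqref{eq:trivial} and unique
factorization in $\BE$, this gives
\[
S_i\sim S_i\BT_\phi=\Sigma\cap\BT V_i.
\]

Next, $\Sigma$ is stable under twisted conjugation by $A\cap F\BU$ and by
$A\cap\ov\BU$. Indeed, $V_i$ normalizes both groups, and by \eqref{eq:unip}
both lie in $E_i$. So for $u$ in one of them and $y\in S_i$ we have
\[
u^{-1}\,yE_i\,F(u)=y\,(y^{-1}u^{-1}y)\,E_i\,F(u)=yE_i.
\]

Put $A^s=A\cap\BG^s$. Since $\Sigma\subseteq\BT V_iA$, it remains to show that
$\Sigma\cap\BT V_iA^{s+}\sim\Sigma\cap\BT V_iA^s$ for each of the finitely many
jumps $s>0$. Let
\[
J_n=\BT V_iA^{s+}(A^s\cap F\BU(n)),\qquad J_n'=J_N\,(A^s\cap\ov\BU(n)).
\]
These are groups. Indeed, $A^s/A^{s+}$ is abelian, and $\BT V_i$ normalizes
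$F\BU(n)$ and $\ov\BU(n)$, which by convexity are groups containing $\BV$. As
$A\cap\BV\subseteq V_i$, we get a chain
\[
\BT V_iA^{s+}=J_1\subseteq\dots\subseteq J_N=J_1'\subseteq\dots\subseteq J_N'
\subseteq\BT V_iA^s.
\]
Lemma \ref{lm:slide} applies to each inclusion:
\[
\begin{array}{lll}
J_n\subseteq J_{n+1}&\text{case (a),}&P=A^s\cap\BU(n)\cap F\BU,\\[2pt]
J_n'\subseteq J_{n+1}'&\text{case (b),}&P=A^s\cap\ov\BU(n)\cap F^{-1}\ov\BU,\\[2pt]
J_N'\subseteq\BT V_iA^s\quad&\text{case (b),}\quad&P=A^s\cap\ov\BU.
\end{array}
\]
In the first two lines this follows from \eqref{eq:filtr}, and in the last from
$A^s=(A^s\cap F\BU)(A^s\cap\BT)(A^s\cap F\ov\BU)$.
\end{proof}

\subsection{Reduction to rank one}

\begin{lemma}\label{lm:rankone}
Let $i\ge1$ and $y\in S_i$. There are a root $\alpha$ with $r(\alpha)=r_{i-1}$
and a morphism $\gamma\colon\BA^1\to A_i\cap\BE$ such that $\gamma(0)=1$ and
$\tau(y^{-1}\gamma(c)y)=h_\alpha(c)$ for all $c$.
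\end{lemma}
\begin{proof}
A reduced expression of the longest Weyl group element gives an enumeration
$\beta_1,\dots,\beta_l$ of $\Phi^-$ such that, for every $j$,
\[
\{-\beta_1,\dots,-\beta_{j-1},\beta_j,\dots,\beta_l\}
\]
is a positive system in which $\beta_j$ is simple. Write $y=y_1\cdots y_l$ with
$y_j\in V_i\cap\BU_{\beta_j}$. As $y\notin V_{i-1}$, there is a root
$\alpha=\beta_j$ with $r(\alpha)=r_{i-1}$ such that $y_j=u_\alpha(z)$ has depth
$<r(\alpha)/2$. Put $y'=y_1\cdots y_{j-1}$ and $y''=y_{j+1}\cdots y_l$.

By the choice of the enumeration, $y'$ and $y''$ lie in the unipotent radicals
of two opposite parabolic subgroups with Levi factor
$M=\langle T,U_\alpha,U_{-\alpha}\rangle$. Let $b\in A_i\cap\BM$. Its
commutator with $y'^{-1}$ or with $y''$ lies in $A_i$ and in the corresponding
radical, hence in $\BE$ by \eqref{eq:unip}. Therefore
\[
\tau(y'by'^{-1})=\tau(b)=\tau(y''^{-1}by'').
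\]

The element $b(c)=u_{-\alpha}(-[c]\varpi^{r(\alpha)}/z)$ has depth
$>r(\alpha)/2$, so it lies in $A_i\cap\BM\cap\BE$. Put
$\gamma(c)=y'b(c)y'^{-1}$. Then $\tau(\gamma(c))=1$, and
\[
\tau(y^{-1}\gamma(c)y)=\tau(y''^{-1}y_j^{-1}b(c)y_jy'')
=\tau(y_j^{-1}b(c)y_j)=h_\alpha(c),
\]
where the last equality is \eqref{eq:SL2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vanish}}\label{sec:proofvanish}
By Proposition \ref{prop:enlarge} we may replace $S_i$ by $S_iE_i$. We apply
Lemma \ref{lm:vanish} to the projection $X(S_iE_i)\to\BG/A_i$, with
$\Gamma=(\BT\cap A_i)^F$. Let $\CL(g)=yv$ with $y\in S_i$ and $v\in E_i$. For
$a\in A_i$ we have
\[
\CL(ga)=y\cdot b,\qquad b=(y^{-1}ay)^{-1}\,v\,F(a)\in\BT_\phi A_i.
\]
If $b\in\BE$, then $yb\in S_iE_i$. Conversely, if $yb\in S_iE_i$, then
$b\in(\BV\cap\BK^+)E_i\subseteq\BE$. So the fiber through $g$ is the coset
$gA_y$ of the closed subgroup
\[
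A_y=\{a\in A_i:\tau(y^{-1}ay)=\tau(F(a))\},
\]
which acts on it by right multiplication.

Take $\alpha,\gamma$ from Lemma \ref{lm:rankone}, and put
$a(c)=\nu_\alpha(c)\,\gamma(c^{q^N}-c)\in A_i$. We have
$[\nu_\alpha(c),y]\in A_i\cap\BV\subseteq\BE$, so \eqref{eq:norm} gives
\[
\tau(y^{-1}a(c)y)=\tau(\nu_\alpha(c))\,h_\alpha(c^{q^N}-c)
=\tau(F\nu_\alpha(c))=\tau(Fa(c)).
\]
Thus $a(\BA^1)\subseteq A_y$. As $a(0)=1$, the element
$a(c_\alpha)=\nu_\alpha(c_\alpha)\in\Gamma$ lies in the identity component of
$A_y$. By \eqref{eq:generic}, Lemma \ref{lm:vanish} applies. \qed

\section{Explicit description of the cohomology}

\subsection{Proof of Theorem \ref{thm:main}(1)}
Proposition \ref{prop:enlarge} for $i=0$ and Corollary \ref{cor:section} give
$\BV\cap\BK\sim(\BV\cap\BK)\BE\sim F\BI$. With Theorem \ref{thm:vanish} we
obtain
\[
\RG(X_r)_\phi\cong\RG(X_r^\flat)_\phi\cong\RG(Z_{\phi,U,r})_\phi[2m].
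\]
By \S\ref{sec:coh} this proves (1). \qed

\subsection{Concentration in one degree}
Let $D$ be the set of roots with $r(\alpha)>0$ for which
$\sW_\alpha=\BU_\alpha^{r(\alpha)/2}/\BU_\alpha^{r(\alpha)/2+}$ is non-zero,
hence one-dimensional. It is $F$-stable, and $D=-D$ because the $r(\alpha)$ are
integers. Put $D_V=D\cap\Phi^-\cap F\Phi^+$.

\begin{theorem}\label{thm:kappa}
The cohomology of $\RG(\bar Z^{\BH})_\phi$ is non-zero exactly in degree
$n_\phi=|D|-|D_V|$, where it is a free $\Lambda$-module.
\end{theorem}

By Lemma \ref{lm:normal}, $\bar\BH$ is a central extension of the abelian group
$\sW=\BH/\BK^+=\bigoplus_{\alpha\in D}\sW_\alpha$ by $\sT$. The commutator
induces a pairing $\langle\,,\rangle\colon\sW\times\sW\to\sT$. By the proof of
that lemma, $\sW_\alpha$ is orthogonal to $\sW_\beta$ for $\beta\ne-\alpha$. If
$u_\alpha(z)$ represents a non-zero element of $\sW_\alpha$, then
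\eqref{eq:SL2} gives
\begin{equation}\label{eq:pairing}
\langle u_{-\alpha}(-[c]\varpi^{r(\alpha)}/z),\,u_\alpha(z)\rangle=h_\alpha(c).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
A perfect complex over a local ring is a shifted free module as soon as its
derived reduction to the residue field lies in one degree. Reducing $\phi$
preserves \eqref{eq:trivial} and \eqref{eq:generic}, which are all we use. So
we may assume that $\Lambda$ is a field.

Put $n=|D_V|$. The image $\bar\BH_V\subseteq\bar\BH$ of $\BH\cap\BV$ is a group
which maps isomorphically onto $\sW_V=\bigoplus_{\alpha\in D_V}\sW_\alpha$. Let
\[
Y=\{h\in\bar\BH:\CL(h)\in\bar\BH_V\}.
\]
For $\Sigma\subseteq\BH$, Lang's theorem shows that $X(\Sigma)$ is a disjoint
union of $[\BG^F:\BH^F]$ left translates of $X(\Sigma)\cap\BH$. Also
$\dim Y=n$ and $\dim\bar Z^{\BH}=|D|/2$. So Corollary \ref{cor:section} gives
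\[
\dim H_c^{j+|D|}(\bar Z^{\BH})_\phi=\dim H_c^{j+2n}(Y)_\phi
\quad\text{for all }j.
\]
We must show that $H_c^*(Y)_\phi$ is non-zero exactly in degree $n$. As $Y$ is
finite \'etale over $\BA^n$, Artin vanishing and Poincar\'e duality give
$H_c^j(Y)=0$ for $j<n$. It therefore suffices to show that
\begin{equation}\label{eq:gauss}
H_c^*(Y)_\phi\otimes H_c^*(Y)_{\phi^{-1}}=H_c^*(\Pi)_\phi
\end{equation}
is non-zero exactly in degree $2n$. Here $\Pi$ is the quotient of $Y\times Y$
by the diagonal action of $\sT^F$, and $\sT^F$ acts on $\Pi$ through the first
factor.

By Lang's theorem, $Y/\sT^F$ is the group $\sS=\{w\in\sW:Fw-w\in\sW_V\}$. Its
equations are $w_{F\alpha}=F(w_\alpha)$ for $F\alpha\notin D_V$. Cut each
$F$-orbit in $D$ wherever a positive root is followed by a negative one. Each
piece consists of negative roots followed by positive ones, so it contains
exactly one element of $-D_V=D\cap\Phi^+\cap F\Phi^-$. Hence the projection
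\begin{equation}\label{eq:S}
\sS\longrightarrow\bigoplus_{\alpha\in D_V}\sW_{-\alpha}
\end{equation}
is an isomorphism.

Let $f\colon\Pi\to\sS$ send $(h',h)$ to the class of $h'h^{-1}$. Fix $v\in\sS$
and a lift $g\in Y$. On $f^{-1}(v)$ we can write $h'=ght$ with $t\in\sT$. Then
\[
\CL(h')=\CL(g)\CL(h)\cdot\langle Fv-v,w\rangle\,\CL(t),
\]
where $w\in\sS$ is the class of $h$. Thus $f^{-1}(v)$ is the group
\[
B_v=\{(w,t)\in\sS\times\sT:\CL(t)=\langle w,Fv-v\rangle\},
\]
on which $\sT^F$ acts by translations.

Suppose that $Fv-v$ has a non-zero component at some $\alpha\in D_V$. By
\eqref{eq:pairing} and \eqref{eq:S} there is a morphism
$\gamma\colon\BA^1\to\sS$ with $\gamma(0)=0$ and
$\langle\gamma(c),Fv-v\rangle=h_\alpha(c)$. By \eqref{eq:norm}, the curve
$c\mapsto(\gamma(c^{q^N}-c),\tau\nu_\alpha(c))$ lies in $B_v$. It joins the
identity to $(0,\tau\nu_\alpha(c_\alpha))$. By \eqref{eq:generic} and Lemma
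\ref{lm:vanish}, only the fibers over the finite non-empty set $\sW^F$
contribute to \eqref{eq:gauss}. Each of them is
$\sS\times\sT^F\cong\BA^n\times\sT^F$, and contributes one copy of $\Lambda$ in
degree $2n$.
\end{proof}

Following \cite[\S7.1]{Nie}, we regard
$\kappa=H_c^{n_\phi}(\bar Z^{\BH})_\phi$ as a module for $\BK^F=\BH^F\BL^F$
when $L$ is standard. The group $\BH^F$ acts by left multiplication, and
$\BL^F$ acts by conjugation times the character $\chi$. We let $Z(k)$ act by
$\chi$. That this is well defined will be seen in the next proof.

\subsection{Proof of Theorem \ref{thm:main}(2)}\label{sec:product}
By Lang's theorem, $Z_{\phi,U,r}$ is the disjoint union of the translates of
$Z_{\phi,U,r}\cap\BK$ by $\BG^F/\BK^F$. This intersection is an $\BE$-torsor
over $\bar Z^{\BK}$. In view of (1), it remains to show that
\begin{equation}\label{eq:goal}
\RG(\bar Z^{\BK})[\phi]\cong
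\kappa\otimes\RG(\bar Z^{\BL})[\phi_{-1}][-n_\phi].
\end{equation}

Let $\BL_0=\BL/\BL^{0+}=\BK/\BH$ be the reductive quotient. The map
$L\to L/L_\der=T/T_{(0)}$, followed by projection to the unipotent part,
induces an $F$-equivariant homomorphism $\delta\colon\BL\to\sT$. It kills
$\BT_0$ and the root subgroups, and agrees with $\tau$ on $\BL^{0+}$. Therefore
\[
\bar\BL=\sT\times\BL_0,\qquad\bar\BK=\bar\BH\rtimes\BL_0.
\]
The image of $F\BI$ in $\bar\BK$ is $Q\rtimes Q_0$, where $Q$ and $Q_0$ are the
images of $\BH\cap F\BU$ and $\BL\cap F\BU$. In particular
$\bar Z^{\BL}=\sT^F\times X^0$, where
\[
X^0=\{l\in\BL_0:\CL(l)\in Q_0\}
\]
is a classical Deligne--Lusztig variety. So
$\RG(\bar Z^{\BL})[\phi_{-1}]=\RG(X^0)\otimes^L_{\Lambda\BT_0^F}\phi_{-1}$.

Since $L$ is standard and $F$-stable, $L\cdot FU$ is a parabolic subgroup. The
group $Q$ comes from its unipotent radical, so $\BL_0$ normalizes $Q$. Hence
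$\BL_0^F$ acts on $\bar Z^{\BH}$ by conjugation. The formula
$\CL(hl)=l^{-1}\CL(h)l\cdot\CL(l)$ shows that multiplication is an isomorphism
$\bar Z^{\BH}\times X^0\cong\bar Z^{\BK}$. For
$h_1l_1\in\bar\BH^F\rtimes\BL_0^F$ and $tt_0\in\sT^F\times\BT_0^F$, the actions
become
\[
h_1l_1\cdot(h,l)\cdot tt_0=(h_1\,l_1hl_1^{-1}\,t,\ l_1lt_0).
\]
The K\"unneth formula and Theorem \ref{thm:kappa} now give
\begin{equation}\label{eq:kunneth}
\RG(\bar Z^{\BK})[\phi]\cong
\kappa'\otimes\bigl(\RG(X^0)\otimes^L_{\Lambda\BT_0^F}\phi\bigr)[-n_\phi].
\end{equation}
Here $\kappa'=H_c^{n_\phi}(\bar Z^{\BH})_\phi$, with $\BH^F$ acting by left
multiplication and $l\in\BL^F$ acting by conjugation times $\phi(\delta(l))$.

It remains to move a character from the second factor to the first. The
character $\chi_0=\chi\cdot(\phi\circ\delta)^{-1}$ of $\BL^F$ is trivial on
$(\BT^{0+})^F$ and on the image of $\BL_\scn^F$. The map
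$\BL_\scn^{0+}\rtimes\BT^{0+}\to\BL^{0+}$ is surjective, and its kernel is
isomorphic to the connected group $\BT_\scn^{0+}$, where $T_\scn$ is the
preimage of $T$ in $L_\scn$. So the map is surjective on $F$-fixed points, and
$\chi_0$ factors through $\BL_0^F$. Thus $\kappa=\kappa'\otimes\chi_0$ is well
defined, and $\phi=\chi_0\phi_{-1}$ on $\BT_0^F$.

Finally we use the twisting argument of \cite[1.24--1.27]{DL}. Let
$\pi\colon(\BL_\scn)_0\to\BL_0$ be the natural map, and let $\tilde X^0$ be the
analogue of $X^0$ for $L_\scn$. The $\BL_0^F$-torsor $X^0\to Q_0$ is induced
along $\pi$ from the torsor $\tilde X^0\to Q_0$. So the formula
$\varepsilon(l\pi(\tilde x))=\chi_0(l)$, for $l\in\BL_0^F$ and
$\tilde x\in\tilde X^0$, defines a locally constant function on $X^0$. As
$\pi(\tilde X^0)$ is stable under conjugation by $\BT_0^F$, we have
$\varepsilon(lxt_0)=\chi_0(l)\varepsilon(x)\chi_0(t_0)$. Multiplication by
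$\varepsilon$ therefore gives
\[
\RG(X^0)\otimes^L_{\Lambda\BT_0^F}(\chi_0\phi_{-1})\cong
\chi_0\otimes\bigl(\RG(X^0)\otimes^L_{\Lambda\BT_0^F}\phi_{-1}\bigr).
\]
Inserting this into \eqref{eq:kunneth} yields \eqref{eq:goal}, with $Z(k)$
acting on both sides through $\phi=\chi\phi_{-1}$. \qed

\end{document}
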